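\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,square]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wit}{\mathsf{wit}}
\newcommand{\step}[1]{\xrightarrow{\;#1\;}}
\newcommand{\exend}{\hfill$\blacksquare$}

\title{Resampling the walk: commutativity in the local lemma\\
for spanning trees and hypergraph matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two standard settings of the lopsided Lov\'asz local lemma for which only non-commutative resampling oracles were known: spanning trees of the complete graph, and perfect matchings of the complete $s$-uniform hypergraph. For spanning trees we construct commutative oracles. They act on the Aldous--Broder walk that generates the tree, and resample a subtree by redrawing every maximal stretch that the walk spends in its vertex set. This gives the witness tree lemma for spanning trees, and with it a free choice of resampling order, bounds on the output distribution, and an RNC algorithm.

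The walk is auxiliary state, and one might hope that enough auxiliary state always makes oracles commute. We prove that it does not. For $s\ge 3$ and $n\ge s^3$, perfect matchings of the complete $s$-uniform hypergraph on $n$ vertices have no commutative resampling oracles, on any state space. Commutative resampling is thus strictly more demanding than resampling.
\end{abstract}

\section{Introduction}

The Lov\'asz local lemma \citep{EL75} shows that a collection of unlikely and mostly independent events, or \emph{flaws}, can be avoided simultaneously. Its lopsided form \citep{ES91} applies to spaces that are not products, including permutations, perfect matchings and spanning trees \citep{LMS13}. For product spaces, \citet{MT10} made the lemma constructive: while some flaw is present, pick one and resample its variables. \citet{HV15} extended this method to any space with \emph{resampling oracles}, procedures that undo the conditioning on a flaw without creating unrelated flaws.

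Much of the strength of the Moser--Tardos algorithm comes from its \emph{witness tree lemma}. This bounds the probability of any particular causal history of a resampling by the product of the probabilities of the flaws in that history. It implies that flaws may be treated in any order, that few parallel rounds suffice, and that the output retains much of the randomness of the original distribution \citep{HSS11}. For general oracles the lemma is false \citep{HV15}. It does hold when the oracles are \emph{commutative}, meaning that two unrelated flaws can be resampled in either order with the same effect \citep{Kol18,Ili18,HIK21}.

It therefore matters which spaces have commutative oracles. \citet{Har19} lists six spaces with resampling oracles. Four of them have commutative ones: product spaces, permutations, perfect matchings of $K_n$, and Hamiltonian cycles of $K_n$. The other two are spanning trees of $K_n$, with the oracles of \citet{HV15}, and perfect matchings of the complete $s$-uniform hypergraph $K_n^{(s)}$ for $s\ge3$, with those of \citet{Har19}. To our knowledge, neither a commutative construction nor an impossibility proof has been available for either space.

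We treat both spaces, and the answers differ. For spanning trees, we keep the random walk from which the tree was read off \citep{Ald90,Bro89} and resample the walk. The edges inside a vertex set $S$ depend only on the stretches that the walk spends in $S$, and those stretches are independent of the rest of the walk. Redrawing them is a resampling oracle, and the oracles for disjoint sets commute because they rewrite disjoint stretches. We deduce the witness tree lemma and its usual consequences. As an application, we obtain an RNC algorithm that finds linearly many edge-disjoint rainbow spanning trees.

Our oracles do not act on the tree alone, and we do not decide whether commutative oracles of that narrower kind exist. The distinction is immaterial to the algorithmic consequences, since a polynomially long prefix of the walk suffices with high probability. For hypergraph matchings, on the other hand, we rule out commutative oracles whatever auxiliary state they keep. The obstruction is a packing argument, which applies exactly when $s\ge3$.

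Section~\ref{sec:setting} defines resampling with auxiliary state and describes the space of spanning trees. Section~\ref{sec:runs} constructs the oracles, and Section~\ref{sec:algorithms} derives the algorithms. Section~\ref{sec:matchings} proves the impossibility result and depends only on Section~\ref{sec:systems}. We compare with earlier work in Section~\ref{sec:related} and list remaining questions in Section~\ref{sec:conclusion}.

\section{Resampling systems, forests and walks}
\label{sec:setting}

\subsection{Resampling systems}
\label{sec:systems}

Let $(\Omega,\pi)$ be a finite probability space in which every point has positive probability. We are given a family of non-empty events, called flaws, and a symmetric \emph{conflict} relation $\sim$ on them.

A kernel $A$ on a measurable space acts on measures, written $\mu A$, and on functions, written $A\varphi$. The product $AB$ means $A$ followed by $B$.

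\begin{definition}[Resampling system]
A \emph{resampling system} consists of a probability space $(X,\mu)$ of \emph{states}, a measurable map $\omega:X\to\Omega$ that sends $\mu$ to $\pi$, and a kernel $A_f$ on $X$ for each flaw $f$. The measure $A_f(x,\cdot)$ is a probability measure if $\omega(x)\in f$, and is zero otherwise. The system is
\begin{itemize}
\item \emph{regenerating} if $\mu A_f=\pi(f)\,\mu$ for every $f$;
\item \emph{commutative} if $A_fA_g=A_gA_f$ whenever $f\not\sim g$.
\end{itemize}
\end{definition}

Regeneration says that resampling $f$ in a random state conditioned on $f$ yields an unconditioned random state. When $X=\Omega$ and $\omega$ is the identity, this is the condition of \citet{HV15}, and commutativity is the matrix commutativity of \citet{HIK21}. The latter is implied by the strong commutativity of \citet{Kol18}.

We write $\one_f$ for the indicator of $\omega^{-1}(f)$. Harvey and Vondr\'ak also require that resampling a flaw creates no unrelated flaw. As \citet{HIK21} observe, this comes for free in the commutative case.

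\begin{lemma}[Locality]
\label{lem:locality}
In a commutative system, $A_f\one_g\le\one_g$ whenever $f\not\sim g$.
\end{lemma}

\begin{proof}
We have $\one_g=A_g1$, so $A_f\one_g=A_fA_g1=A_gA_f1\le A_g1=\one_g$.
\end{proof}

\subsection{Forests}

Let $V$ be a set of $n\ge2$ vertices, and let $\pi$ be the uniform distribution on the spanning trees of the complete graph on $V$. A \emph{forest} is a non-empty acyclic set of edges. Its \emph{components} are its maximal subtrees, so each has at least one edge. We identify a forest $F$ with the event that the spanning tree contains $F$, and write $p_F$ for its probability. If the components of $F$ have vertex sets $S_1,\dots,S_j$, then
\begin{equation}
\label{eq:moon}
p_F=\prod_{i=1}^j |S_i|\,n^{1-|S_i|}
\end{equation}
by the classical count of trees containing a given forest \citep{Moo70}.

Two forests \emph{conflict}, written $F\sim G$, if some component of $F$ and some component of $G$ are different but share a vertex. This is the negative dependency graph of \citet{LMS13}.

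\begin{example}[Oracles that do not commute]
Here is a natural way to resample a single edge $uv$. Delete it, choose $z\in V$ uniformly, and join $z$ to whichever of $u,v$ lies in the other component. Every tree arises from exactly two choices of an old tree and a vertex $z$, so this oracle is regenerating. It creates edges only at $u$ or $v$.

Now start from the path $1\,2\,3\,4\,5\,6$. Resampling $23$ with $z=6$ creates the edge $26$. This puts vertex $1$ on the same side of the edge $45$ as vertex $5$, so resampling $45$ with $z=1$ then creates $14$. In the opposite order, $14$ is never created: resampling $45$ can join $1$ only to $5$, and resampling $23$ creates edges only at $2$ or $3$. \exend
\end{example}

The difficulty in this example is that the first resampling changes which edges the second can add without closing a cycle. In the construction below, every edge points back along a walk, so cycles never have to be considered.

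\subsection{Walks}

A \emph{walk} is an infinite word $w=w_1w_2\cdots$ over $V$ in which every letter occurs infinitely often. Let $W$ be the set of walks. Let $\mu$ be the law of a word with independent uniform letters, which is a walk almost surely.

The \emph{first-entrance tree} $T(w)$ joins each vertex other than $w_1$ to the letter immediately before its first occurrence. Under $\mu$, the word is a simple random walk on $K_n$ with a loop at each vertex. The theorem of \citet{Ald90} and \citet{Bro89} therefore says that $T(w)$ is a uniform spanning tree. Our state space will be $(W,\mu)$, with $\omega=T$.

\section{Runs, regeneration and commutation}
\label{sec:runs}

\subsection{Runs}

Fix a non-empty proper subset $S$ of $V$, and put $k=|S|$. An \emph{$S$-run} of a word is a maximal block of consecutive letters from $S$. Every walk has a unique factorisation
\[
w=u_0\,r_1\,u_1\,r_2\,u_2\cdots
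\]
in which the $r_i$ are its $S$-runs. We call the $u_i$ the \emph{gaps}. They are words over $V\setminus S$, and only $u_0$ can be empty.

\begin{lemma}
\label{lem:factor}
Under $\mu$, the runs and gaps are mutually independent. Every run has the law
\[
\rho_S(r)=n^{-|r|}\,\frac{n-k}{k}
\]
on non-empty words over $S$.
\end{lemma}

\begin{proof}
Put $\lambda_0(u)=n^{-|u|}k/n$ for words $u$ over $V\setminus S$, and $\lambda(u)=n^{-|u|}k/(n-k)$ for non-empty such words. Summing geometric series shows that $\rho_S$, $\lambda_0$ and $\lambda$ are probability distributions.

The factorisation begins with $u_0,r_1,u_1,\dots,r_j,u_j$ exactly when $w$ begins with their concatenation, followed by a letter of $S$. If the concatenation has length $\ell$, this event has probability
\[
n^{-\ell}\,\frac kn=\lambda_0(u_0)\prod_{i=1}^j\rho_S(r_i)\,\lambda(u_i).\qedhere
\]
\end{proof}

To sample from $\rho_S$, start with a uniform letter of $S$ and append uniform letters of $V$, stopping just before the first one outside $S$.

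\begin{lemma}
\label{lem:sees}
The edges of $T(w)$ with both ends in $S$ are determined by the sequence of runs. The edges with both ends outside $S$ are determined by the sequence of gaps.
\end{lemma}

\begin{proof}
Let $x,y\in S$. The first occurrence of $y$ lies in the first run that contains $y$. It is immediately preceded by $x$ in $w$ if and only if it is immediately preceded by $x$ within that run. So the runs determine whether $xy\in T(w)$. The argument for the gaps is the same.
\end{proof}

\subsection{Resampling a set of vertices}

\begin{definition}[Run resampling]
The Markov kernel $R_S$ on $W$ keeps the gaps and replaces all the $S$-runs by independent samples from $\rho_S$. For $S=V$ we put $R_V(w,\cdot)=\mu$.
\end{definition}

There are infinitely many runs, so the result is a walk almost surely. By Lemma~\ref{lem:factor}, $\mu R_S=\mu$. By Lemma~\ref{lem:sees}, $R_S$ neither creates nor destroys an edge disjoint from $S$.

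For a subtree $\tau$ with vertex set $S$, define
\[
K_\tau(w,\cdot)=\one_\tau(w)\,R_S(w,\cdot).
\]

\begin{lemma}[Regeneration]
\label{lem:regen}
$\mu K_\tau=p_\tau\,\mu$.
\end{lemma}

\begin{proof}
The case $S=V$ is immediate. Otherwise, by Lemma~\ref{lem:sees}, the event $\tau\subseteq T(w)$ depends only on the runs. By Lemma~\ref{lem:factor}, conditioning on it leaves the joint law of the gaps unchanged. The kernel $R_S$ then supplies runs that have their unconditioned law and are independent of the gaps. The resulting walk has law $\mu$.
\end{proof}

\begin{lemma}[Commutation]
\label{lem:diamond}
Let $\tau$ and $\tau'$ be subtrees with disjoint vertex sets $S$ and $S'$. Then
\[
K_\tau K_{\tau'}(w,\cdot)=\one_\tau(w)\,\one_{\tau'}(w)\,R_SR_{S'}(w,\cdot)=K_{\tau'}K_\tau(w,\cdot).
\]
\end{lemma}

\begin{proof}
Form the \emph{skeleton} of $w$ by replacing each $S$-run by one symbol $[S]$ and each $S'$-run by one symbol $[S']$. A walk is determined by its skeleton, its sequence of $S$-runs and its sequence of $S'$-runs.

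Replacing the $S$-runs by other non-empty words over $S$ changes neither the skeleton nor the $S'$-runs, and the same holds with $S$ and $S'$ exchanged. Hence both $R_SR_{S'}$ and $R_{S'}R_S$ keep the skeleton and fill its symbols with independent samples from $\rho_S$ and $\rho_{S'}$. The two kernels are therefore equal.

Finally, $R_S$ does not change whether $\tau'$ is present, and $R_{S'}$ does not change whether $\tau$ is present. So in either order both indicators can be evaluated at the initial walk.
\end{proof}

\begin{example}[A commuting square]
Let $V=\{a,b,c,d,e\}$, $S=\{a,b\}$ and $S'=\{c,d\}$. Take the walk at the top left of the square below. Its tree is $\{ea,ab,bc,cd\}$, and its skeleton begins $e\,[S][S']\,e\,[S][S']\,e$. Suppose that the new $S$-runs begin $b,a$ and the new $S'$-runs begin $d,c$.
\[
\begin{array}{ccc}
e\;ab\;c\;e\;a\;cd\;e\cdots & \step{S} & e\;b\;c\;e\;a\;cd\;e\cdots\\[1mm]
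{\scriptstyle S'}\big\downarrow & & \big\downarrow{\scriptstyle S'}\\[1mm]
e\;ab\;d\;e\;a\;c\;e\cdots & \step{S} & e\;b\;d\;e\;a\;c\;e\cdots
\end{array}
\]
The top right walk has tree $\{eb,bc,ea,cd\}$, and the bottom left walk has tree $\{ea,ab,bd,ac\}$. Both routes end at the same walk, with tree $\{eb,bd,ea,ac\}$.

The second $S$-run contributes nothing to the initial tree, but after $S$ is resampled it contains the first visit to $a$. This is the kind of information that the walk retains and the tree forgets. \exend
\end{example}

\subsection{Resampling a forest}

For a forest $F$ with components $\tau_1,\dots,\tau_j$, define
\[
A_F=K_{\tau_1}\cdots K_{\tau_j}.
\]
By Lemma~\ref{lem:diamond}, the order of the factors is irrelevant.

\begin{theorem}[Spanning trees]
\label{thm:trees}
The state space $(W,\mu)$, the map $T$ and the kernels $A_F$ form a regenerating and commutative resampling system for the uniform spanning tree of $K_n$. Its flaws are all the forests, with the conflict relation $\sim$.
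\end{theorem}

\begin{proof}
Resampling one component of $F$ does not affect the presence of the others. So $A_F(w,\cdot)$ is a probability measure when $F\subseteq T(w)$, and is zero otherwise.

Lemma~\ref{lem:regen} and \eqref{eq:moon} give $\mu A_F=p_{\tau_1}\cdots p_{\tau_j}\,\mu=p_F\,\mu$.

If $F\not\sim G$, then each component of $F$ is either equal to or disjoint from each component of $G$. Every factor of $A_F$ therefore commutes with every factor of $A_G$, trivially in the first case and by Lemma~\ref{lem:diamond} in the second.
\end{proof}

\section{Witness traces and algorithms}
\label{sec:algorithms}

Fix a non-empty family $\cF$ of $m$ forests, which are the flaws to be avoided. The \emph{search algorithm} draws $w$ from $\mu$. While $T(w)$ contains a member of $\cF$, it selects such a flaw $F$ and redraws $w$ from $A_F(w,\cdot)$. The selection rule is arbitrary: it may be randomised and may depend on the whole past.

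We first analyse this algorithm on infinite walks. Sections~\ref{sec:traces} and~\ref{sec:guarantees} follow the argument of \citet{HIK21}, which we give in full because they state it for discrete state spaces. Section~\ref{sec:prefix} then shows how to run the algorithm with finite memory.

\subsection{Traces}
\label{sec:traces}

Let $\simeq$ be any reflexive symmetric relation on $\cF$ that contains $\sim$. Write $\Gamma(F)=\{G\in\cF:G\simeq F\}$. Call a set of flaws \emph{independent} if no two distinct members are related by $\simeq$.

A \emph{trace} is a finite word over $\cF$, taken up to exchanges of adjacent letters $F\not\simeq G$. Traces form a cancellative monoid \citep{CF69}. For a trace $H=F_1\cdots F_t$, put
\[
A_H=A_{F_1}\cdots A_{F_t},\qquad p^H=p_{F_1}\cdots p_{F_t}.
\]
By Theorem~\ref{thm:trees}, $A_H$ is well defined and $\mu A_H=p^H\mu$. A flaw $F$ is \emph{final} in $H$ if $H=H'F$ for some trace $H'$. The final flaws of a trace form an independent set.

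The \emph{log} at a given time is the sequence of flaws resampled so far.

\begin{definition}[Witness]
Let $N\subseteq\cF$. Scan a log $x$ from right to left, keeping a letter if it belongs to $N$ or is related by $\simeq$ to a letter already kept. The trace formed by the kept letters is the \emph{witness} $\wit_N(x)$.
\end{definition}

A final letter of the witness is related to no later kept letter, so it belongs to $N$.

\begin{lemma}[Witness lemma]
\label{lem:witness}
Let $B$ be any forest, and let $N\subseteq\cF$ contain every flaw that conflicts with $B$. Say that a trace $H$ \emph{occurs} if at some time the current tree contains $B$ and the log has witness $H$. Then $H$ occurs with probability at most $p_B\,p^H$.
\end{lemma}

\begin{proof}
We prove the following by induction on $t$, for all traces $H$ and all selection rules. Starting from a fixed walk $w$, the probability that $H$ occurs within $t$ steps is at most $(A_H\one_B)(w)$.

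If $H$ occurs at time $0$, then $H$ is empty and $\one_B(w)=1$, so the bound holds. This also deals with $t=0$ and with the case that no flaw is present. Otherwise, condition on the first selected flaw $G$. After resampling $G$, the algorithm continues under some selection rule. There are two cases.

\emph{Case 1: $G\in N$, or $G$ is related to a letter of $H$.} Suppose that $\wit_N(Gx)=H$. If the initial letter $G$ were not kept, then $\wit_N(x)$ would equal $H$, and the case assumption would force $G$ to be kept after all. So $H=GH'$ with $\wit_N(x)=H'$. By cancellation, at most one trace $H'$ satisfies $H=GH'$. If there is none, the probability is zero. Otherwise, by induction, it is at most
\[
(A_GA_{H'}\one_B)(w)=(A_H\one_B)(w).
\]

\emph{Case 2: $G\notin N$, and $G$ is related to no letter of $H$.} Since $\simeq$ is reflexive, $G$ is not a letter of $H$. Hence $\wit_N(Gx)=H$ implies $\wit_N(x)=H$. By induction, commutativity and Lemma~\ref{lem:locality}, the probability is at most
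\[
(A_GA_H\one_B)(w)=(A_HA_G\one_B)(w)\le(A_H\one_B)(w).
\]

Letting $t\to\infty$ and integrating over $w$ gives the bound $\mu A_H\one_B=p^Hp_B$.
\end{proof}

This is the witness tree lemma, in the form that uses directed acyclic graphs in place of trees.

\subsection{Sequential and parallel resampling}
\label{sec:guarantees}

Given positive weights $(\eta_F)_{F\in\cF}$, write
\[
\eta^I=\prod_{F\in I}\eta_F,\qquad Z(N)=\sum_{\substack{I\subseteq N\\ I\text{ independent}}}\eta^I,\qquad \eta=\sum_{F\in\cF}\eta_F.
\]
We use the cluster expansion criterion of \citet{BFPS11}, with slack $\varepsilon\ge0$:
\begin{equation}
\label{eq:criterion}
(1+\varepsilon)\,p_F\,Z(\Gamma(F))\le\eta_F\qquad\text{for every }F\in\cF.
\end{equation}

\begin{lemma}
\label{lem:count}
Assume \eqref{eq:criterion}, and let $N\subseteq\cF$. The sum of $(1+\varepsilon)^{|H|}p^H$ over all traces $H$ whose final flaws lie in $N$ is at most $Z(N)$.
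\end{lemma}

\begin{proof}
It suffices to show that the traces whose set of final flaws is exactly $I$ contribute at most $\eta^I$. We prove this for traces of length at most $\ell$, by induction on $\ell$. For $I=\varnothing$ there is only the empty trace, and this also settles $\ell=0$.

Otherwise, write $H$ as a shorter trace $H'$ followed by the members of $I$. Every final flaw of $H'$ is related to a member of $I$. For if it were not, it would be final in $H$, hence would belong to $I$, and would be related to itself. By induction, the contribution is at most
\[
\prod_{F\in I}(1+\varepsilon)p_F\cdot Z\Bigl(\bigcup_{F\in I}\Gamma(F)\Bigr)
\le\prod_{F\in I}(1+\varepsilon)p_F\,Z(\Gamma(F))\le\eta^I.
\]
The first inequality holds because an independent subset of a union splits into independent subsets of its terms.
\end{proof}

For the \emph{parallel algorithm}, let $F\simeq G$ mean that $F$ and $G$ share a vertex. In each round the algorithm chooses a maximal independent set of present flaws and resamples all of them. These flaws are vertex-disjoint, so resampling one leaves the others present. A round is thus a sequence of steps of the search algorithm.

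\begin{theorem}
\label{thm:algorithm}
Assume \eqref{eq:criterion}. The following hold for every selection rule.
\begin{enumerate}
\item The expected number of resamplings of $F$ is at most $\eta_F$. In particular, the algorithm stops almost surely, at a spanning tree that contains no member of $\cF$.
\item Let $B$ be any forest, and let $N$ be the set of flaws that conflict with $B$. The probability that the tree ever contains $B$ is at most $p_B\,Z(N)$.
\item If $\simeq$ is the relation of sharing a vertex, then the parallel algorithm needs more than $r$ rounds with probability at most $(1+\varepsilon)^{-r}\eta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part 2 follows by summing Lemma~\ref{lem:witness} over all witnesses and applying Lemma~\ref{lem:count}.

For part 1, take $B=F$ and $N=\Gamma(F)$. Just before the $j$th resampling of $F$, the tree contains $F$ and the witness has exactly $j-1$ letters $F$. So different resamplings of $F$ make different traces occur. Their expected number is at most $p_FZ(\Gamma(F))\le\eta_F$.

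For part 3, a flaw present after round $j\ge1$ shares a vertex with some flaw resampled in that round. Otherwise it would have been present before the round, and the chosen set would not have been maximal. Thus, if $F$ is present after round $r$, there is a chain $F\simeq F_r\simeq\cdots\simeq F_1$ with $F_j$ resampled in round $j$. The witness for $N=\Gamma(F)$ keeps this whole chain, so it has length at least $r$. By Lemmas~\ref{lem:witness} and~\ref{lem:count}, this has probability at most
\[
p_F\,(1+\varepsilon)^{-r}Z(\Gamma(F))\le(1+\varepsilon)^{-r}\eta_F.
\]
Now sum over $F$.
\end{proof}

\subsection{Finite prefixes}
\label{sec:prefix}

An implementation stores a finite word $v$. The actual walk is $vz$, and the invariant is that $z$ has law $\mu$ given everything seen so far. Initially $v$ is empty. There are two operations.

To \emph{inspect} the tree, append uniform letters to $v$ until every vertex has appeared. This preserves the invariant, and $v$ then determines the tree.

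To \emph{resample} a proper subset $S$, replace each $S$-run of $v$ that is followed by another letter of $v$ with a fresh sample from $\rho_S$. If $v$ ends with an $S$-run, replace that run with a single uniform letter of $S$. To resample $V$ itself, discard $v$.

\begin{lemma}
\label{lem:lazy}
This operation implements $R_S$ exactly and preserves the invariant.
\end{lemma}

\begin{proof}
The case $S=V$ is immediate. If $v$ does not end in $S$, then the runs of $vz$ are those of $v$ followed by those of $z$, and the claim follows from $\mu R_S=\mu$.

Suppose that $v$ ends in $S$. Its last run may continue into $z$. Whatever follows the completed run is independent of the past, and has law $\mu$ conditioned on starting outside $S$. Resampling preserves this law, and puts an independent sample from $\rho_S$ in place of the completed run. By Lemma~\ref{lem:factor}, the new run and its continuation together have law $\mu$ conditioned on starting in $S$. That is the law of a uniform letter of $S$ followed by an independent word with law $\mu$.
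\end{proof}

Resampling can lengthen the stored word, and we cannot truncate it without losing the invariant. The next lemma shows that the growth is under control.

\begin{lemma}
\label{lem:length}
Let $t\ge1$ and $0<\beta<1$. With probability at least $1-\beta$, the stored word has length
\[
O\bigl(n^3t^2\,(t\log m+\log(nt/\beta))\bigr)
\]
throughout the first $t$ resamplings of flaws.
\end{lemma}

\begin{proof}
These resamplings consist of at most $q=nt$ \emph{elementary steps}, one for each component. Put $\delta=1/(q+2)$ and
\[
L_0=\bigl\lceil 3n\delta^{-2}\ln\bigl(12n^2\delta^{-2}(q+1)m^t/\beta\bigr)\bigr\rceil.
\]
Call a walk \emph{balanced} if, for every $L\ge L_0$, each vertex occurs between $(1-\delta)L/n$ and $(1+\delta)L/n$ times among its first $L$ letters. By the Chernoff bound, the set $E$ of unbalanced walks satisfies
\[
\mu(E)\le\sum_{L\ge L_0}2n\,e^{-\delta^2L/(3n)}\le12n^2\delta^{-2}e^{-\delta^2L_0/(3n)}\le\frac{\beta}{(q+1)m^t}.
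\]

Fix a sequence $\tau_1,\dots,\tau_j$ of components. The probability that the algorithm begins with these elementary steps and is then in $E$ is at most $\mu K_{\tau_1}\cdots K_{\tau_j}(E)\le\mu(E)$. If we fix an order on the components of each flaw, at most $(q+1)m^t$ sequences are relevant. Hence, with probability at least $1-\beta$, every walk encountered is balanced.

Suppose that this is so. Let $L$ be the maximum of $L_0$ and the stored length. An inspection does not increase $L$, since the first $L_0$ letters contain every vertex. Nor does resampling $V$.

An elementary step for $S\ne V$ preserves the number of stored occurrences of any vertex $y\notin S$. Before the step this number is at most $(1+\delta)L/n$. If the new stored length $L'$ is at least $L_0$, then the same number is at least $(1-\delta)L'/n$. So $L$ grows by a factor of at most
\[
\frac{1+\delta}{1-\delta}=1+\frac{2}{q+1}.
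\]
After $q$ steps it is at most $e^2L_0$.
\end{proof}

\begin{corollary}
\label{cor:complexity}
Assume \eqref{eq:criterion}, with $m$ and $\eta$ polynomial in $n$. Under any polynomial-time selection rule, the search algorithm stops in polynomial time with high probability. If $\simeq$ is the relation of sharing a vertex and $\varepsilon$ is a positive constant, then the parallel algorithm is an RNC algorithm.
\end{corollary}

\begin{proof}
Let $\beta$ be inverse polynomial in $n$. For the search algorithm, Theorem~\ref{thm:algorithm} and Markov's inequality allow us to take $t=\lceil\eta/\beta\rceil$ in Lemma~\ref{lem:length}. For the parallel algorithm, $r=O(\log n)$ rounds suffice except with probability $\beta$, and we take $t=nr$. In both cases the stored word has polynomial length except with probability $2\beta$.

A round finds the first occurrence of each letter, tests the flaws, and computes a maximal independent set by the algorithm of \citet{Lub86}. It then replaces the runs of all the chosen components simultaneously, which is legitimate because their vertex sets are disjoint. New runs and extensions are drawn in parallel up to the length bound, and the word is reassembled using prefix sums. Each of these operations takes polylogarithmic time on polynomially many processors.
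\end{proof}

The same arguments apply to $d$ independent spanning trees, for $d$ polynomial in $n$. We keep one walk for each tree. A flaw is a forest on $d$ disjoint copies of $V$, and each component is resampled in its own walk. In Lemma~\ref{lem:length} we take $q=dnt$, replace $\beta$ by $\beta/d$, and require all $d$ walks to be balanced.

\begin{example}[Edge-disjoint rainbow spanning trees]
\label{ex:rainbow}
Colour the edges of $K_n$ so that no colour is used more than $c$ times, and suppose that $c+d\le n/38$. We seek $d$ edge-disjoint spanning trees, none of which repeats a colour.

There are two kinds of flaw: two edges of the same colour in one tree, and the same edge in two trees. By \eqref{eq:moon}, each has probability at most $4/n^2$. Each involves at most four vertices of the $d$ copies of $V$. A given vertex of a given copy lies in at most $(n-1)(c+d-2)\le n^2/38$ flaws.

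Let $\simeq$ be the relation of sharing a vertex, and put $\eta_F=38/(3n^2)$ for every flaw. An independent set has at most one flaw through each vertex, so $Z(\Gamma(F))\le(4/3)^4$. Since
\[
\frac{513}{512}\cdot\frac{4}{n^2}\cdot\Bigl(\frac43\Bigr)^4=\frac{38}{3n^2},
\]
criterion \eqref{eq:criterion} holds with $\varepsilon=1/512$. The trees can therefore be found in RNC.

Moreover, a fixed forest with $b$ edges has at most $2b$ vertices and probability at most $(2/n)^b$. By Theorem~\ref{thm:algorithm}, a given output tree contains it with probability at most $(2/n)^b(4/3)^{2b}=(32/(9n))^b$. \exend
\end{example}

\section{Hypergraph matchings}
\label{sec:matchings}

Now let $s$ divide $n$. An \emph{edge} is an $s$-subset of $V$, and a \emph{matching} is a partition of $V$ into edges. Let $\pi$ be the uniform distribution on matchings. We identify an edge with the flaw that the matching contains it. Two edges conflict if they are different and intersect. This is the standard negative dependency graph \citep{LMS13}, and \citet{Har19} constructs regenerating oracles for it.

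To exclude commutativity we need much less than regeneration. Say that a system has \emph{full reach} if $\mu A_e(Y)>0$ for every edge $e$ and every set of states $Y$ with $\mu(Y)>0$. Every regenerating system has full reach.

For the rest of this section, suppose that $s\ge3$ and $n\ge s^3$, and that we are given a commutative system with full reach. For a state $x$ and a matching $M$, write $x\step{e}M$ if $A_e(x,\omega^{-1}(M))>0$. By Lemma~\ref{lem:locality},
\begin{equation}
\label{eq:local}
x\step{e}M\quad\Longrightarrow\quad
\omega(x)\text{ contains $e$ and every edge of $M$ that is disjoint from $e$.}
\end{equation}

The proof first finds states from which $s$ different resamplings can act on disjoint parts of the matching. It then constructs an edge that meets all $s$ parts. Resampling this edge will fail to commute with one of the others.

\subsection{Resamplings with disjoint effects}

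\begin{lemma}
\label{lem:moves}
There exist a matching $M$, a set $Y\subseteq\omega^{-1}(M)$ with $\mu(Y)>0$, and, for each $i=1,\dots,s$, an edge $f_i\in M$, a vertex set $U_i\supseteq f_i$ and a partition $Q_i$ of $U_i$ into edges, with the following properties.
\begin{enumerate}
\item The sets $U_i$ are pairwise disjoint, and each is a union of $s$ edges of $M$.
\item Every edge of $Q_i$ contains exactly one vertex of $f_i$.
\item Let $M_i$ be obtained from $M$ by replacing the edges inside $U_i$ with $Q_i$. Then $y\step{f_i}M_i$ for every $y\in Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $n\ge s^3$, we can choose disjoint edges $f_1,\dots,f_s$ and a matching $Q$ in which their $s^2$ vertices lie in $s^2$ different edges. Let $Q_i$ consist of the $s$ edges of $Q$ that meet $f_i$, and let $U_i$ be their union. The $U_i$ are pairwise disjoint.

Full reach says that $\mu$ is absolutely continuous with respect to each $\mu A_e$. Applying a kernel to two measures preserves absolute continuity between them. By induction, $\mu$ is absolutely continuous with respect to $\mu A_{f_1}\cdots A_{f_s}$. As $\pi(Q)>0$, the set
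\[
Y_0=\{y: A_{f_1}\cdots A_{f_s}(y,\omega^{-1}(Q))>0\}
\]
has positive measure. There are finitely many matchings, so $Y=Y_0\cap\omega^{-1}(M)$ has positive measure for some $M$.

Fix $y\in Y$ and an index $i$. By commutativity we may move $A_{f_i}$ to the front of the product. Hence $y\step{f_i}P$ for some matching $P$ that belongs to a state from which the other $s-1$ resamplings reach $Q$ with positive probability.

The edges of $Q_i$ are disjoint from every $f_j$ with $j\ne i$. Repeated use of \eqref{eq:local} therefore gives $Q_i\subseteq P$. The other edges of $P$ partition $V\setminus U_i$. They are disjoint from $f_i$, so by \eqref{eq:local} they belong to $M$, as does $f_i$. Thus $U_i$ is a union of $s$ edges of $M$, and $P=M_i$.
\end{proof}

\begin{lemma}
\label{lem:piece}
For each $i$ there are edges $g_i\in M$ and $h_i\in Q_i$ such that $g_i\subseteq U_i\setminus f_i$ and $0<|g_i\cap h_i|<s/2$.
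\end{lemma}

\begin{proof}
The set $U_i\setminus f_i$ is partitioned in two ways: by edges $g$ of $M$, which have size $s$, and by the sets $h\setminus f_i$ with $h\in Q_i$, which have size $s-1$.

Suppose that every non-empty intersection $g\cap h$ has size at least $s/2$. A set of size $s-1$ cannot contain two disjoint such intersections, so each $h\setminus f_i$ lies within a single edge $g$. The one remaining vertex of $g$ then forms an intersection of size $1$ with another edge of $Q_i$. Since $1<s/2$, this is a contradiction.
\end{proof}

\subsection{A square that does not close}

\begin{theorem}[Hypergraph matchings]
\label{thm:matchings}
Let $s\ge3$, and let $n\ge s^3$ be a multiple of $s$. No resampling system for the uniform perfect matching of $K_n^{(s)}$, with all single edges as flaws, is both commutative and of full reach. In particular, none is both commutative and regenerating.
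\end{theorem}

\begin{proof}
Use the objects from Lemmas~\ref{lem:moves} and~\ref{lem:piece}. Choose a vertex $v_i\in g_i\cap h_i$ for each $i$, and put
\[
e=\{v_1,\dots,v_s\},\qquad C_i=g_i\setminus h_i.
\]
The $C_i$ are pairwise disjoint, and each has more than $s/2$ vertices. The edge $e$ is disjoint from every $f_i$.

By full reach, there is a state $x$ with $A_e(x,Y)>0$. Let $L=\omega(x)$. Since $x\step{e}M$, property \eqref{eq:local} shows that $L$ contains $e$ and all the edges of $M$ other than $g_1,\dots,g_s$. The remaining edges of $L$, say $D_1,\dots,D_{s-1}$, therefore partition
\[
G=\bigcup_{j=1}^s\,(g_j\setminus\{v_j\}).
\]
All $s$ sets $C_i$ lie in $G$, and no edge can contain two of them. So some $C_i$ is not contained in any one of $D_1,\dots,D_{s-1}$. Fix such an $i$. Then
\begin{equation}
\label{eq:few}
\text{at most $s-3$ of the edges $D_1,\dots,D_{s-1}$ are disjoint from $C_i$.}
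\end{equation}

Every $y\in Y$ satisfies $y\step{f_i}M_i$, so $A_eA_{f_i}(x,\omega^{-1}(M_i))>0$. By commutativity, the same holds for $A_{f_i}A_e$. Hence there are a matching $P$ and a state $z$ such that
\[
x\step{f_i}P,\qquad \omega(z)=P,\qquad z\step{e}M_i.
\]

The edges of $M_i$ that meet $e$ are $h_i$ and the $g_j$ with $j\ne i$. Applying \eqref{eq:local} to $z$, we see that $P$ contains $e$ and all the other edges of $M_i$. Its remaining $s-1$ edges therefore partition
\[
G'=(h_i\setminus\{v_i\})\cup\bigcup_{j\ne i}(g_j\setminus\{v_j\}).
\]
The set $G'$ contains exactly one vertex of $f_i$. Thus $s-2$ of these edges are disjoint from $f_i$. Applying \eqref{eq:local} to $x$, we see that they belong to $L$.

Each of these $s-2$ edges is too large to fit inside $h_i\setminus\{v_i\}$. It therefore meets some $g_j\setminus\{v_j\}\subseteq G$, and so is one of $D_1,\dots,D_{s-1}$. It is also disjoint from $C_i$, because $C_i\cap G'=\varnothing$. This contradicts \eqref{eq:few}.
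\end{proof}

For $s=2$, Lemma~\ref{lem:piece} fails: the sets $C_1$ and $C_2$ are single vertices, and they do fit in one edge. Commutative oracles exist in that case \citep{Kol18}. So for $s\ge2$ and $n\ge s^3$, perfect matchings of $K_n^{(s)}$ admit commutative regenerating resampling if and only if $s=2$.

\section{Related work}
\label{sec:related}

The negative dependency graphs that we use are those of \citet{LMS13}, who obtained non-constructive results for both spaces. \citet{HV15} showed that resampling oracles exist exactly under a correlation condition that they call lopsided association. Since hypergraph matchings have such oracles \citep{Har19}, Theorem~\ref{thm:matchings} shows that lopsided association does not suffice for commutativity.

\subsection{Algorithmic treatments}

\paragraph{Commutativity.}
\citet{HS14} proved a witness tree lemma for permutations by a direct argument. \citet{Kol18} introduced commutativity, verified it for permutations and perfect matchings of $K_n$, and used it to justify arbitrary selection rules and to bound the number of parallel rounds. \citet{Ili18} derived the witness tree lemma and bounds on the output distribution.

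The matrix formulation and the proof of Lemma~\ref{lem:witness} are due to \citet{HIK21}. Lemma~\ref{lem:count} is a standard count, going back to \citet{KS11} and \citet{Peg14}. Our contribution to Section~\ref{sec:algorithms} is a system to which these arguments apply, together with its finite implementation.

\paragraph{Spanning trees.}
\citet{HV15} gave the first resampling oracles for spanning trees. They obtained a sequential algorithm under a particular selection rule, and applied it to edge-disjoint rainbow spanning trees. The flaws in Example~\ref{ex:rainbow} are theirs, and our constants are similar. What the example adds is the parallel algorithm and the distributional bound under any selection rule.

The first-entrance construction is due to \citet{Ald90} and \citet{Bro89}, and Lemma~\ref{lem:factor} is an elementary case of decomposing a Markov chain into excursions. We are not aware of an earlier use of this decomposition for resampling flaws.

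\paragraph{Parallel algorithms.}
\citet{Har19} gave a general parallel algorithm for oracles that are commutative and \emph{oblivious}, and applied it to permutations, perfect matchings and Hamiltonian cycles. The main difficulty in those spaces is that resampling one flaw can destroy an unrelated flaw. Run resampling leaves vertex-disjoint flaws untouched, so our rounds need only an ordinary maximal independent set, as in \citet{MT10}. Theorem~\ref{thm:matchings} shows that no choice of regenerating oracles for single edges brings hypergraph matchings within that framework.

\section{Conclusions and future work}
\label{sec:conclusion}

Once auxiliary state is allowed, the question of commutativity is now answered for all six spaces in the list of \citet{Har19}. Spanning trees join the four spaces known to have commutative oracles, and inherit the witness tree lemma. Hypergraph matchings with $s\ge3$ have no such oracles.

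In the positive result, the auxiliary state separates the randomness behind different flaws. The edges inside disjoint vertex sets are determined by disjoint collections of runs, and each collection can be redrawn without disturbing the others. The negative result uses only which transitions have positive probability, which is why auxiliary state cannot help.

\subsection{Future work}

It remains open whether spanning trees have commutative regenerating oracles whose state is the tree alone, or even a tree with finitely many possible annotations. The polynomial in Lemma~\ref{lem:length} is also large, and a more economical representation of the walk would make the algorithms more practical.

Theorem~\ref{thm:matchings} concerns oracles for all single edges with the standard conflict relation. It does not exclude oracles tailored to a particular sparse family of flaws, nor a witness tree lemma proved by other means. More generally, we would like a condition on a probability space that characterises commutative resampling, as lopsided association characterises resampling.

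\end{document}
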